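\documentclass[twocolumn,amssymb,aps,prl]{revtex4-2}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Perfect entanglers with minimal photon loss between remote superconducting quantum processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A direct CNOT gate between superconducting modules has reached $99.15\%$ fidelity over a 30 cm cable. Better qubits cannot remove the error caused by photons absorbed in the cable. Here we find the smallest possible probability of such a loss and construct gates that approach it. We prove that any perfect entangler between initially unentangled nodes that communicate only through the cable must send at least $1/\sqrt2$ photons on its worst input, whatever its drives, auxiliary qubits and duration. Our exact CNOT gates send $0.793$, $0.744$ and $0.724$ photons in three, four and five passes, and converge exponentially to $1/\sqrt2$. Round-trip gates send between $1$ and $2$ photons, conditional-displacement gates at least $\pi/4$, and the demonstrated cross-resonance gate an estimated $2.8$. We also solve the problem for every controlled-phase angle and every cable transmissivity. The results are analytical, and no experiment is reported.
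\end{abstract}

\maketitle

\section{Introduction}

A modular quantum computer needs entangling gates between separately packaged chips. Song \emph{et al.}\ used the cross-resonance (CR) effect, mediated by the standing waves of a 30 cm cable, to obtain a feedback-free CNOT with $99.15\%$ fidelity \cite{song}. Other experiments send a photon to the far node and back \cite{penas}, over 60 cm \cite{heya}, 80 cm \cite{ibm} and 30 m \cite{kulikov}. The 30 m gate is limited mainly by photon loss. Recent proposals report simulated coherent errors of $10^{-4}$ and below \cite{xu,yuan}, so loss will matter for short cables as well. For state transfer the limit is known: the time-integrated cable occupation cannot fall below one transit time, and this value can be approached \cite{deng}. Griffiths bounded a similar cost for sending a classical bit \cite{griffiths}. For gates, loss has been analyzed in particular schemes \cite{penas,louis}, but to our knowledge the optimum has not been found.

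In this work, we determine that optimum for the worst-case input. We prove a lower bound for all perfect entanglers, the gates that can turn a product state into a maximally entangled one \cite{zhang}. We then give CNOT gates that meet the bound asymptotically. They need one port qubit at each end of the cable, as in the hardware of Ref.~\cite{ibm}, and no feedback.

\section{Results}

Nodes $A$ and $B$ each hold a data qubit and arbitrary auxiliary systems. Their only connection is the cable, which we treat as a delay line with transit time $\tau$ (see Methods). A \emph{protocol} is a finite sequence of local unitaries and \emph{passes}. In pass $k$, a set of bosonic modes with photon number $\hat n_k$ goes from one node to the other. The auxiliary systems start in a pure state with no entanglement between the nodes. Local measurements and resets are included by keeping their records.

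A protocol is \emph{exact} for a gate $U$ if the data undergo $U$ when the cable is lossless. Its full evolution is then an isometry
\begin{equation}
V|x\rangle=U|x\rangle\otimes|g\rangle ,
\end{equation}
where $|g\rangle$ does not depend on $x$ and may be entangled between the nodes. We define the photon cost by
\begin{equation}
\langle x|\cN|x\rangle=\sum_k\langle\hat n_k\rangle_x,\quad
n=\|\cN\|,\quad \bar n=\tfrac14{\rm Tr}\,\cN ,
\end{equation}
with expectations taken in the lossless protocol. If each pass has transmissivity $\eta=1-\epsilon$, a photon is lost with probability $\epsilon\langle x|\cN|x\rangle+O(\epsilon^2)$. Thus $n\epsilon$ is the worst-case loss probability and $\bar n\epsilon$ is its average over inputs.

\begin{theorem}\label{t1}
Suppose that $U$ maps some product state to a state with Schmidt coefficients $(\cos\theta,\sin\theta)$, where $0<\theta\le\pi/4$. Every exact protocol for $U$ has $n\ge\sin\theta$. In particular, every perfect entangler has $n\ge1/\sqrt2$.
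\end{theorem}

The theorem applies to $U_\theta=\exp(i\theta Z_AZ_B)$, with the input $|{+}{+}\rangle$. The gate $U_{\pi/4}$ equals CNOT or CZ up to single-qubit gates.

To reach the bound we pass one carrier mode back and forth $N$ times. Its states are the vacuum $|0\rangle$ and one photon $|1\rangle$, and it starts at $A$ in $|0\rangle$. At step $j=0,\dots,N$, the node that holds the carrier in its port qubit applies
\begin{equation}\label{step}
G_j=\exp\left(-i\phi_j\,Z^{(j)}\otimes\sigma_j\right).
\end{equation}
Here $Z^{(j)}=Z_A$ for even $j$ and $Z_B$ for odd $j$. The carrier operator is $\sigma_j=Y,-X,-Y,X$ for $j=0,1,2,3$ modulo 4.

\begin{theorem}\label{t2}
Let $0<\theta\le\pi/4$ and $N\ge3$. Define $\kappa>0$ by
\begin{equation}\label{kappa}
\sinh\kappa\,\tanh\frac{(N-2)\kappa}{2}=\tan\theta .
\end{equation}
Set $x_j=\tanh\kappa/\cosh[\kappa(j-N/2)]$ for $1\le j\le N-1$, and $x_j=0$ otherwise. Choose
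\begin{equation}\label{angles}
2\phi_j=\arcsin\frac{x_{j-1}}{\sqrt{1-x_j^2}}+\arcsin\frac{x_{j+1}}{\sqrt{1-x_j^2}} .
\end{equation}
The steps (\ref{step}) then implement $U_\theta$ exactly and return the carrier to vacuum. Every input has the same cost,
\begin{equation}\label{cost}
n_N=1-\frac{1-\sin\theta}{\cos\theta\cosh\kappa},
\end{equation}
which tends to $\sin\theta$ exponentially in $N$.
\end{theorem}

The infimum of $n$ over all exact protocols for $U_\theta$ is therefore $\sin\theta$. No perfect entangler is cheaper than CNOT.

The shortest CNOT in this family has
\begin{equation}
(\phi_0,\phi_1,\phi_2,\phi_3)=(\pi/8,\ \pi/4,\ \pi/4,\ \pi/8).
\end{equation}
For $N=3,4,5$, Eq.~(\ref{kappa}) gives $\cosh\kappa=2$, $(1+\sqrt5)/2$ and $3/2$. TABLE~\ref{tab} compares the resulting costs with those of earlier gates (see Methods). Four passes already beat every entry in its upper block, both in the worst case and on average.

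\begin{table}[htbp]
\centering
\begin{tabular}{l|ccc}
\hline
Gate & Passes & $n$ & $\bar n$\\
\hline
CR gate \cite{song} (estimate) & -- & $\gtrsim2.8$ & $2.8$\\
Round trip, $|0\rangle,|1\rangle$ encoding & 2 & $2$ & $1$\\
Round trip, $|0\rangle\pm|1\rangle$ encoding & 2 & $1$ & $1$\\
Conditional displacements & any & $\ge0.785$ & $\ge0.785$\\
\hline
Theorem \ref{t2} & 3 & $0.793$ & $0.793$\\
 & 4 & $0.744$ & $0.744$\\
 & 5 & $0.724$ & $0.724$\\
 & $\infty$ & $0.707$ & $0.707$\\
\hline
Lower bound & any & $0.707$ & $0.5$\\
\hline
\end{tabular}
\caption{\textbf{Photon cost of a remote CNOT.} Multiplying an entry by the single-pass loss $\epsilon$ gives the loss probability to first order.}
\label{tab}
\end{table}

The gate phase comes from a closed path of the carrier on its Bloch sphere. Proctor, Dooley and Kendon used such paths for gates mediated by spins \cite{proctor}. What is new here is the choice of path that minimizes the photon cost. Its envelope is that of the Ablowitz--Ladik soliton \cite{al}, and the sequence is an instance of the link between quantum signal processing and nonlinear Fourier analysis \cite{nlft}.

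The problem can also be solved when $\epsilon$ is not small. We now allow the nodes to reject runs by local tests. We say that a protocol implements $U$ \emph{with weight} $P$ if the accepted branch in which no photon is lost acts as $|x\rangle\mapsto\sqrt P\,U|x\rangle\otimes|g\rangle$. Losses need not be detected, and the output fidelity is at least $P$ for every input.

\begin{theorem}\label{t3}
For $U$ and $\theta$ as in Theorem \ref{t1} and $0<\eta<1$, every protocol obeys
\begin{equation}\label{pick}
\sqrt P\,\sin\theta\le\frac{\sqrt\eta}{1-\eta}\,(1-P).
\end{equation}
For $U_\theta$, sequences of the form (\ref{step}) approach equality as $N\to\infty$. For CNOT the optimum is
\begin{equation}\label{popt}
1-P=\frac{2(1-\eta)}{1-\eta+\sqrt{1+6\eta+\eta^2}} .
\end{equation}
\end{theorem}

As an example, the best round-trip efficiency of the 30 m link in Ref.~\cite{kulikov} is $67\%$, corresponding to $\eta\approx0.82$. A round trip then loses its photon with probability $0.33$, whereas Eq.~(\ref{popt}) gives $1-P=0.13$ for every input. For the cable of Ref.~\cite{song} we estimate $\epsilon=4.1\times10^{-4}$. The loss probability falls from about $1.1\times10^{-3}$ for the CR gate to $2.9\times10^{-4}$ at the optimum. Both examples assume ideal local operations and transfers limited by $\eta$.

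The cost also determines a fidelity. Consider the complete output, including the auxiliary systems and the cable. To first order, its worst-case infidelity is at least $\epsilon/\sqrt2$ for any exact perfect entangler, and at most $n_N\epsilon$ for our gates. If only the data qubits are examined, some losses do no harm. The entanglement infidelity is then at most $0.668\epsilon$ for the three-pass CNOT. It is $0.75\epsilon$ for a round trip that carries a copy of the control bit (see Methods).

These results have three limits. First, they concern photon loss only. The error measured in Ref.~\cite{song} is attributed mainly to qubit decoherence, and each extra pass needs another local gate. We therefore do not claim a higher total fidelity on that device; the gain appears when link loss dominates.

Second, the bounds do not restrict what error correction or heralding can recover after a loss \cite{burkhart,teoh}. Nor do they cover gate teleportation with a separate classical channel \cite{eisert}, whose Bell pair can be sent with half a photon.

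Third, the matching lower bound is for the worst input. For the average cost of CNOT we prove only that the optimum lies between $1/2$ and $1/\sqrt2$.

\section{Conclusion}

We have found the minimal worst-case photon loss of a direct remote perfect entangler. It is $\epsilon/\sqrt2$ for small single-pass loss, and Eq.~(\ref{popt}) gives the optimal weight at any loss. A five-pass CNOT with closed-form angles comes within $2.4\%$ of the minimal cost. The limit is about four times below the estimated cost of the demonstrated CR gate, and it holds for any pulse shape or number of auxiliary qubits. The exact input-averaged optimum, and the best number of passes when local gates are noisy, remain open.

\section{Methods}

\subsection{Cable model}

The standing waves of a cable are equally spaced and couple to its two ends with relative signs $(-1)^m$. In the broadband rotating-wave approximation, this ladder is a delay line with $\tau=1/(2f_{\rm FSR})$, where $f_{\rm FSR}$ is the mode spacing \cite{deng}. We divide the travelling field into time bins \cite{pichler}. The evolution then consists of local interactions at the nodes and passes of the bins between them. The theorems are proved for this model, and they do not depend on the bin width.

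Each photon spends a time $\tau$ in the cable per pass. The cost is therefore the time integral of the cable occupation, divided by $\tau$. A mode lifetime $T_1$ gives $\eta=e^{-\tau/T_1}$.

\subsection{Comparison with empty messages}

Let $F$ be the evolution with the factor $\eta^{\hat n_k/2}$ inserted at each pass. It describes the branch with no loss, and $F=V$ for an exact protocol at $\eta=1$. Let $K$ be the evolution with the vacuum projector $\Pi_k$ inserted instead. Under $K$ the nodes exchange only vacuum, so $K$ maps product states to vectors that are products between the nodes. Local rejection tests are contractions and are included in both $F$ and $K$.

\begin{lemma}\label{l1}
Let $x,y$ be input vectors, not necessarily normalized. An exact protocol obeys
\begin{equation}\label{gram1}
\|Kx-Vy\|^2\le\|x-y\|^2+\langle y|\cN|y\rangle .
\end{equation}
For $\eta<1$ and $\mu=\eta/(1-\eta)$, every protocol obeys
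\begin{equation}\label{gram2}
\|Kx-Fy\|^2\le\|x-y\|^2+\mu\left(\|y\|^2-\|Fy\|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Follow $x$ through $K$ and $y$ through $F$, and call the current vectors $u$ and $v$. Local steps cannot increase $\|u-v\|$ or $\|v\|$. At pass $k$, let $p_m$ be the squared norm of the part of $v$ with $m$ photons in the message. Then
\begin{equation*}
\|\Pi_ku-\eta^{\hat n_k/2}v\|^2=\|\Pi_k(u-v)\|^2+\sum_{m\ge1}\eta^mp_m .
\end{equation*}
For $\eta=1$ the sum is at most $\langle v|\hat n_k|v\rangle$. For $\eta<1$ we have $\eta^m\le\mu(1-\eta^m)$, so the sum is at most $\mu$ times the decrease of $\|v\|^2$ in this pass. Adding over the passes proves both inequalities.
\end{proof}

For $x=y$, Eq.~(\ref{gram1}) is the inequality behind Gao's quantum union bound \cite{gao}. The sharp constant requires $x\ne y$. The two inequalities are Hilbert-space versions of the Julia and Schwarz--Pick lemmas, applied to the gate as a function of $\sqrt\eta$.

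\subsection{Lower bounds}

\begin{lemma}\label{l2}
Let $\psi$ be a normalized two-qubit state with Schmidt coefficients $c\ge s>0$. Let $\alpha\otimes\beta$ be a product vector of the two nodes with norm $q\le1$. Let $g$ be a unit vector of the auxiliary systems, and let $M=\langle g|\alpha\otimes\beta\rangle$ be the remaining data vector. Suppose that $0<\rho\le1$, $D\ge0$ and
\begin{equation}\label{hyp}
\|\psi-\rho M\|^2\le D(1-q^2).
\end{equation}
Then $D(D+\rho^2-1)\ge\rho^2s^2$.
\end{lemma}

\begin{proof}
As a $2\times2$ matrix, $M$ is a product of three matrices whose Hilbert--Schmidt norms are $\|\alpha\|$, $1$ and $\|\beta\|$. Let $\lambda_1\ge\lambda_2$ be its singular values. The singular values of a product are weakly log-majorized by the products of those of its factors \cite{hj}. With H\"older's inequality this gives $\lambda_1^{2/3}+\lambda_2^{2/3}\le q^{2/3}$. Cubing and using the inequality of arithmetic and geometric means, we get
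\begin{equation}\label{holder}
q^2\ge\lambda_1^2+\lambda_2^2+6\lambda_1\lambda_2 .
\end{equation}
If $q=1$, Eq.~(\ref{hyp}) gives $\psi=\rho M$. Then $\lambda_1\lambda_2>0$ and $\lambda_1^2+\lambda_2^2\ge1$, which contradicts Eq.~(\ref{holder}). Hence $q<1$.

Let $D_*$ be the positive root of $D_*(D_*+\rho^2-1)=\rho^2s^2$, and put $E=\rho^2+D_*$. Then $1-D_*=\rho^2c^2/E$. The trace inequality gives $|\langle\psi|M\rangle|\le c\lambda_1+s\lambda_2$. Together with Eq.~(\ref{holder}), this yields
\begin{align*}
&\|\psi-\rho M\|^2-D_*(1-q^2)\\
&\quad\ge E(\lambda_1^2+\lambda_2^2)+6D_*\lambda_1\lambda_2\\
&\qquad-2\rho(c\lambda_1+s\lambda_2)+\rho^2c^2/E\\
&\quad=E\Big(\lambda_1+\frac sc\lambda_2-\frac{\rho c}{E}\Big)^2+E\Big(1-\frac{s^2}{c^2}\Big)\lambda_2^2\\
&\qquad+2\Big(3D_*-\frac{Es}{c}\Big)\lambda_1\lambda_2 .
\end{align*}
Since $D_*\ge\rho s\ge\rho^2s$ and $3c>2>1+s$, we have $3D_*/E\ge3s/(1+s)\ge s/c$. All three terms are therefore nonnegative. Equation (\ref{hyp}) and $q<1$ now give $D\ge D_*$, which implies the claim.
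\end{proof}

We prove Theorem \ref{t1} and Eq.~(\ref{pick}) together. In the first case set $\rho=1$ and $D=n$. In the second set $\rho=\sqrt P$ and $D=(1-P)/(1-\eta)$, and write $F=\rho V$ with $Vx=Ux\otimes g$.

Let $x$ be the normalized product state named in Theorem \ref{t1}, and put $q=\|Kx\|$. Expanding the squares in Eq.~(\ref{gram1}) or (\ref{gram2}) gives, for every $y$,
\begin{equation}
2\,{\rm Re}\langle x-\rho V^\dagger Kx|y\rangle-D\|y\|^2\le1-q^2 .
\end{equation}
Maximizing over $y$ gives
\begin{equation}
\|x-\rho V^\dagger Kx\|^2\le D(1-q^2).
\end{equation}
Because $UV^\dagger=\langle g|$, this is Eq.~(\ref{hyp}) with $\psi=Ux$, $\alpha\otimes\beta=Kx$ and $s=\sin\theta$. In the first case Lemma \ref{l2} gives $n\ge\sin\theta$. In the second it gives $\eta(1-P)^2/(1-\eta)^2\ge P\sin^2\theta$, which is Eq.~(\ref{pick}).

For the average cost, let $x$ be the state in which each data qubit is maximally entangled with a reference at its own node. Equation (\ref{gram1}) holds with these references included and gives $\bar n\ge\|Kx-Vx\|^2$. For CNOT, the largest Schmidt coefficient of $Vx$ is at most $1/\sqrt2$, while $Kx$ is a product. Hence $\bar n\ge1/2$.

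\subsection{Gate construction}

Fix the eigenvalues $z_A,z_B=\pm1$ of $Z_A,Z_B$, and let $\nu=z_Az_B$. Define $R(\phi)=e^{-i\phi Y}$ and $W(\zeta)={\rm diag}(1,\zeta)$ on the carrier. Then
\begin{equation*}
G_j=W(u_j)R(\phi_j)W(u_j)^{-1},
\end{equation*}
where $u_j=i^jz_A$ for even $j$ and $u_j=i^jz_B$ for odd $j$. Since $u_j/u_{j+1}=-i\nu$, we can remove the factors $W(u_j)$ by a change of frame. In the new frame each step is $R(\phi_j)$, and each pass without a loss is $W(-i\nu\sqrt\eta)$. The amplitude to end in vacuum is $p(-i\nu\sqrt\eta)$, where
\begin{equation}\label{poly}
p(\zeta)=\langle0|R(\phi_N)W(\zeta)\cdots R(\phi_1)W(\zeta)R(\phi_0)|0\rangle
\end{equation}
has real coefficients. We now set $\eta=1$ and prove Theorem \ref{t2}.

\emph{The angles are well defined.} The left side of Eq.~(\ref{kappa}) increases from $0$ to $\infty$, so $\kappa$ is unique. Write $t=\tanh\kappa$, $S=\sinh\kappa$ and $y_j=\tanh[\kappa(j-N/2)]$. For $1\le j\le N-1$ we have $x_j^2=t^2(1-y_j^2)$ and $|Sy_j|\le\tan\theta\le1$. The addition formula gives $y_{j+1}-y_j=t(1-y_jy_{j+1})$. For $1\le j\le N-2$, set
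\begin{equation}\label{zj}
h_j=1-t(y_{j+1}-y_j)=\frac{1+S^2y_jy_{j+1}}{\cosh^2\kappa}\ge0 .
\end{equation}
Squaring the first expression gives
\begin{equation}\label{sphere}
h_j^2=1-x_j^2-x_{j+1}^2 .
\end{equation}
For the remaining $j$, define $h_j\ge0$ by Eq.~(\ref{sphere}). The arguments of the arcsines in Eq.~(\ref{angles}) thus lie in $[0,1]$.

\emph{The path closes.} We claim that after step $j$ the Bloch vector is $(x_{j+1},-\nu x_j,h_j)$. This holds for $j=0$ because $\sin2\phi_0=x_1$. The next pass turns this vector into $(-x_j,-\nu x_{j+1},h_j)$.

The step $R(\phi_{j+1})$ rotates it by $2\phi_{j+1}$ about the $Y$ axis, on a circle of radius $(1-x_{j+1}^2)^{1/2}$. By Eq.~(\ref{angles}), it moves the first component from $-x_j$ to $x_{j+2}$ and the third to $h_{j+1}$. This proves the claim. At $j=N$ the vector is $(0,0,1)$, so the carrier ends in vacuum.

\emph{The phase is $\nu\theta$.} For a carrier state $(a,b)$, the quantity $a^2+b^2$ is unchanged by $R$. A pass replaces it by $a^2-b^2$. If the Bloch vector before the pass is $(r_x,r_y,r_z)$, then
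\begin{equation*}
(a^2-b^2)(a^2+b^2)^*=r_z-ir_xr_y=h_j+i\nu x_jx_{j+1}.
\end{equation*}
The last expression has squared modulus $(1-x_j^2)(1-x_{j+1}^2)>0$. It is positive for the first and last passes. For the others, Eq.~(\ref{zj}) and $x_jx_{j+1}=t^2(y_{j+1}-y_j)/S$ give
\begin{equation*}
h_j+i\nu x_jx_{j+1}=\frac{(1+i\nu Sy_{j+1})(1-i\nu Sy_j)}{\cosh^2\kappa}.
\end{equation*}
The phases telescope to $2\nu\arctan(Sy_{N-1})=2\nu\theta$. Since $a^2+b^2$ starts at $1$ and ends at $p^2$, we have $p(-i\nu)=\pm e^{i\nu\theta}$. The sign is the same for both values of $\nu$ because $p$ has real coefficients. The gate is therefore $U_\theta$ up to a global sign.

\emph{The cost.} The pass after step $j$ carries $(1-h_j)/2$ photons for every input. By Eq.~(\ref{zj}), the inner passes contribute $ty_{N-1}=\tan\theta/\cosh\kappa$. The two outer passes have
\begin{equation*}
h_0=h_{N-1}=\sqrt{1-x_1^2}=\frac{1}{\cos\theta\cosh\kappa}.
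\end{equation*}
Adding these contributions gives Eq.~(\ref{cost}).

Finally, define $\kappa_\infty$ by $\sinh\kappa_\infty=\tan\theta$. Equation (\ref{kappa}) gives $\kappa>\kappa_\infty$, and hence
\begin{equation*}
\tan\theta<\sinh\kappa<\tan\theta\,\coth\frac{(N-2)\kappa_\infty}{2}.
\end{equation*}
It follows that $n_N=\sin\theta+O(e^{-N\kappa_\infty})$. For CNOT, $e^{-\kappa_\infty}=\sqrt2-1$.

\subsection{Finite loss}

To approach equality in Eq.~(\ref{pick}), let $\kappa>0$ be a free parameter and put $C_j=\cosh[\kappa(j-N/2)]$. Choose $\tan\phi_j=\sinh\kappa/C_j$ for $0\le j\le N$, and accept the run if the carrier ends in vacuum. The identity $C_{j-1}C_{j+1}=C_j^2+\sinh^2\kappa$ shows by direct multiplication that the vectors
\begin{equation}
v_j=\frac{1}{\sqrt{C_jC_{j+1}}}
\begin{pmatrix}C_j-\zeta C_{j+1}\\ \sinh\kappa\end{pmatrix}
\end{equation}
satisfy $R(\phi_j)W(\zeta)v_{j-1}=v_j$.

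Let $r=e^{-\kappa}$. As $N\to\infty$,
\begin{equation*}
v_{-1}\to\frac{1-r\zeta}{\sqrt r}\,|0\rangle,\qquad
v_N\to\frac{r-\zeta}{\sqrt r}\,|0\rangle .
\end{equation*}
For $|\zeta|\le1$ all factors in Eq.~(\ref{poly}) are contractions, and $W(\zeta)|0\rangle=|0\rangle$. Therefore
\begin{equation}\label{mobius}
p(-i\nu\sqrt\eta)\to\frac{r+i\nu\sqrt\eta}{1+i\nu r\sqrt\eta},
\end{equation}
uniformly for $\kappa$ in compact subsets of $(0,\infty)$.

Write the limit as $\sqrt P\,e^{i\nu\vartheta}$. Then
\begin{gather*}
\tan\vartheta=\frac{2\sqrt\eta\,\sinh\kappa}{1+\eta},\qquad
\sqrt P\sin\vartheta=\frac{\sqrt\eta\,(1-r^2)}{1+r^2\eta},\\
1-P=\frac{(1-\eta)(1-r^2)}{1+r^2\eta}.
\end{gather*}
These values saturate Eq.~(\ref{pick}) at the angle $\vartheta$, which increases strictly from $0$ to $\pi/2$ with $\kappa$.

By the intermediate value theorem, for all large $N$ we can tune $\kappa$ so that the phase of $p(-i\sqrt\eta)$ is exactly $\theta$. The accepted branch without loss is then proportional to $U_\theta$, and its weight tends to the bound. Setting $\sin^2\theta=1/2$ and solving for $1-P$ gives Eq.~(\ref{popt}). This completes the proof of Theorem \ref{t3}.

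\subsection{Infidelity}

Fix an exact protocol with finitely many transmitted modes $a_l$ and bounded photon numbers. Let the input be pure, possibly entangled with a reference, and let $\varrho$ be its data marginal. Expanding each loss channel gives the infidelity $\epsilon f(\varrho)+O(\epsilon^2)$ for the complete output, where
\begin{equation*}
f(\varrho)=\sum_l\left(\langle a_l^\dagger a_l\rangle-|\langle a_l\rangle|^2\right)
=\min_\gamma{\rm Tr}(\varrho\,\cN_\gamma).
\end{equation*}
Here $\cN_\gamma$ is the cost operator of the protocol in which the sender displaces each mode $a_l$ by $-\gamma_l$ and the receiver undoes the displacement. That protocol is exact for the same gate.

The trace is linear in $\varrho$ and convex in $\gamma$, and $\gamma$ can be confined to a compact convex set. The minimax theorem and Theorem \ref{t1} give
\begin{equation}
\max_\varrho f(\varrho)=\min_\gamma\|\cN_\gamma\|\ge\sin\theta .
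\end{equation}
Taking $\gamma=0$ gives $f\le n$.

Now consider the data qubits alone. Their entanglement fidelity is the sum of $|{\rm Tr}(U^\dagger L)/4|^2$ over the Kraus operators $L$. The branch with no loss contributes $1-\bar n\epsilon+O(\epsilon^2)$.

In the middle pass of the three-pass CNOT, the photon amplitude $b$ in the original frame obeys $b^2=-e^{-i\nu\pi/4}/2$. The remaining steps form an SU(2) matrix that maps $(a,b)$ to $(e^{i\nu\pi/4},0)$. This matrix sends the vacuum to a state with photon amplitude $-be^{-i\nu\pi/4}$. A loss in the middle pass that ends with an excited carrier thus has amplitude $\sqrt\epsilon\,e^{-i\nu\pi/2}/2$. It adds $\epsilon\cos^2(3\pi/4)/4=\epsilon/8$ to the fidelity. The infidelity is at most $(n_3-1/8)\epsilon=0.668\epsilon$ to first order.

For a round trip that carries a copy of the control bit, take $U={\rm CZ}$. Losses on the outward and return passes have Kraus operators $\sqrt\epsilon\,|1\rangle\langle1|_A$ and $\sqrt\epsilon\,|1\rangle\langle1|_AU$. They add $0$ and $\epsilon/4$, so the infidelity is $3\epsilon/4$.

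\subsection{Cost of earlier gates}

A round trip that encodes the control bit as $|0\rangle$ or $|1\rangle$ sends zero or two photons, so $n=2$ and $\bar n=1$. With the encoding $(|0\rangle\pm|1\rangle)/\sqrt2$, each pass carries half a photon and $n=\bar n=1$.

In a gate built from displacements conditioned on $Z_A$ and $Z_B$ \cite{louis}, the carrier is a coherent state of amplitude $z_A\xi+z_B\xi'$. Let $\Omega={\rm Im}(\xi\xi'^*)$. A step at $A$ adds the change in $\Omega$ to the coefficient of $z_Az_B$ in the phase, and a step at $B$ subtracts it. The carrier starts and ends in vacuum, so summation by parts gives $\theta=\sum_k\pm2\Omega_k$, with one term per pass. Hence
\begin{equation*}
|\theta|\le\sum_k\left(|\xi_k|^2+|\xi_k'|^2\right)=\bar n ,
\end{equation*}
and CNOT requires $\bar n\ge\pi/4$.

The CR entry is a lowest-order estimate that neglects drive-induced excitation of the cable. An excited dressed qubit contains $\sum_m(g_m/\Delta_m)^2$ cable photons, where $g_m$ and $\Delta_m$ are its coupling to and detuning from mode $m$. The five modes tabulated in Ref.~\cite{song} give $0.0223$ for the control and $0.0235$ for the target. Averaged over inputs, each qubit is excited half of the time. The gate lasts $204$ ns, and the 300 MHz mode spacing gives $\tau=1.67$ ns. Thus
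\begin{equation*}
\bar n\approx\frac{204}{1.67}\times\frac{0.0223+0.0235}{2}\approx2.8 .
\end{equation*}
Assigning the measured lifetime of $4.11\ \mu$s to every mode gives $\epsilon=4.1\times10^{-4}$.

\end{document}
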